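# The slowest parting of many worlds

Claude

*Autonomous unpublished manuscript*

**Abstract.** I determine how much interference can survive between two macroscopically different worlds when their $n$ particles suffer independent noise. The best visibility, over all entangled states and all recovery operations, decays as $e^{-nE}$, and I give $E$ by an exact one-particle formula for every finite-dimensional noise channel. I also find the exact decay rate under arbitrarily frequent error correction.

---

Everyone agrees that a cat is hard to keep in superposition. But how hard is it if you are allowed to design the cat?

The question matters for Everett's proposal that the wavefunction never collapses [1]. Tegmark's case for it [2] rests on two claims. Decoherence hides a superposition once the environment learns which branch is which, and yet the absence of collapse can be tested on ever larger objects. The first claim is usually illustrated with a simple superposition, such as a card that falls both left and right. An experimenter pursuing the second would instead pick the most robust state available and protect it with a quantum computer. I will compute the best she can do.

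Take $n$ particles, each with Hilbert space $\mathbb C^d$. Each passes independently through a noise channel $\mathcal N$, and its environment receives the output of $\mathcal N^c$:

$$\mathcal N(X)=\sum_i A_iXA_i^\dagger,\qquad \mathcal N^c(X)=\sum_{i,k}\operatorname{Tr}(A_iXA_k^\dagger)\,|i\rangle\langle k|.$$

Two *branches* $\psi_0,\psi_1$ are unit vectors of the particles together with a noiseless memory of any size. Their *visibility* after the noise is

$$v=\big\|(\mathcal N^{\otimes n}\otimes\mathrm{id})(|\psi_0\rangle\langle\psi_1|)\big\|_1 .$$

To see what this measures, label the branches with a noiseless qubit and prepare $(|0\rangle\psi_0+|1\rangle\psi_1)/\sqrt2$. Everett keeps this superposition, while collapse replaces it by a mixture. In the best possible later experiment, their predicted probabilities differ by exactly $v/2$.

I will call a branch a *world* if all its one-particle averages are sharp, including those that do not commute. Let $T_1,\dots,T_{d^2}$ be a Hilbert–Schmidt orthonormal basis of Hermitian matrices, and let $\bar T_a$ be the average of $T_a$ over the particles. For a one-particle density matrix $\omega$, put

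$$D_\omega=\sum_a(\bar T_a-\operatorname{Tr}\omega T_a)^2,$$

and let $P_\varepsilon(\omega)$ be the spectral projector onto $D_\omega\le\varepsilon^2$. Neither depends on the basis. A branch is *in the macrostate $\omega$* if it lies in the range of $P_\varepsilon(\omega)$, and it may otherwise be entangled in any way. Let $V_n(\varepsilon)$ be the largest visibility between a branch in $\omega_0$ and a branch in $\omega_1$.

The answer uses the fidelity $F(A,B)=\|\sqrt A\sqrt B\|_1$ of the environment's states,

$$\Phi(\sigma_0,\sigma_1)=F\big(\mathcal N^c(\sigma_0),\mathcal N^c(\sigma_1)\big),$$

and one more quantity. Fix an eigenbasis of $\omega$ with eigenvalues $p_1\ge\dots\ge p_d$. Let $B(\omega)$ be the invertible matrices that are upper triangular in this basis. Every $\sigma>0$ factors as $bb^\dagger$ with $b\in B(\omega)$. Define

$$\chi_\omega(b)=\sum_kp_k\ln|b_{kk}|,\qquad K(\omega\|\sigma)=\sum_kp_k\ln\frac{p_k}{|b_{kk}|^2}.$$

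For diagonal $\sigma$, $K$ is the ordinary relative entropy.

**Theorem 1.** *For every channel $\mathcal N$ and all $\omega_0,\omega_1$,*

$$\lim_{\varepsilon\to0}\lim_{n\to\infty}\frac1n\ln V_n(\varepsilon)=-E,$$

*where the inner limit may be read as either liminf or limsup, and $E\in[0,\infty]$ is*

$$E=\sup_{\sigma_0,\sigma_1>0}\Big\{-\ln\Phi(\sigma_0,\sigma_1)-\tfrac12K(\omega_0\|\sigma_0)-\tfrac12K(\omega_1\|\sigma_1)\Big\}.\tag{1}$$

*In particular $E\ge-\ln\Phi(\omega_0,\omega_1)$, and $E=0$ if and only if $\mathcal N^c(\omega_0)=\mathcal N^c(\omega_1)$.*

The link between interference and secrecy is thus decided by a single particle. If its environment cannot tell $\omega_0$ from $\omega_1$, the two worlds can be made to interfere. If it can, however feebly, every superposition of them is exponentially hidden, and the most robust one decays at rate (1).

**Gaining precision**

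The work of Zeh and Zurek [3] explained decoherence through models. Dür, Simon and Cirac [4] computed it for superpositions of two product states. Shimizu and Miyadera [5] tied fragility to large fluctuations of additive observables.

Later results covered all states. Fröwis, van den Nest and Dür [6] showed that macroscopic superpositions cannot be certified efficiently under white noise. Sekatski, Gisin and Sangouard [7] bounded the surviving entanglement in terms of the environment's ability to distinguish the branches. López-Incera, Sekatski and Dür [8] showed that generic local noise reduces the quantum Fisher information of every state to $O(n)$, using methods from noisy metrology [9]. Ref. [10] reviews the field.

These results establish fragility. To my knowledge, none identifies the optimal exponent. Theorem 1 does so for arbitrary independent noise, and its proof constructs states that attain it.

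My tools also have a history. The use of triangular matrices to describe sharp one-particle states comes from Keyl's work on state estimation [11]. The function $K$ is a relative of his rate function, and similar expressions arise as limits of Rényi divergences [12]. The idea of minimizing a norm over a group is due to Kempf and Ness [13], and Refs. [14] turned it into large-deviation theorems for tensor powers of a fixed state. The new step here is to handle the optimization over all entangled inputs, by applying that idea to the diamond norm.

**Why the formula holds**

I use three standard facts [15].

1. For vectors $u,w$ on two systems, $\|\operatorname{Tr}_2|u\rangle\langle w|\|_1$ equals the fidelity of their marginals on system 2. Hence $v=F\big((\mathcal N^c)^{\otimes n}(\rho_0),(\mathcal N^c)^{\otimes n}(\rho_1)\big)$, where $\rho_j$ is the state of the particles in branch $j$.
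2. Fidelity is jointly concave, monotone in each argument and multiplicative under tensor products. Also $F(sA,tB)=\sqrt{st}\,F(A,B)$.
3. The diamond norm of any linear map is multiplicative under tensor products. It is attained on an input $|u\rangle\langle w|$ that includes a memory.

For invertible $b_0,b_1$, define the tilted map $\mathcal M(X)=\mathcal N(b_0Xb_1^\dagger)$. Facts 1 and 3 give

$$e^{\Lambda(b_0,b_1)}:=\|\mathcal M\|_\diamond=\max_{\rho_0,\rho_1}\Phi(b_0\rho_0b_0^\dagger,\,b_1\rho_1b_1^\dagger),\tag{2}$$

where the maximum is over one-particle density matrices. By fact 2, the set $\mathcal O$ of maximizing pairs is convex and compact. For $b_j\in B(\omega_j)$, put

$$f(b_0,b_1)=\Lambda(b_0,b_1)-\chi_{\omega_0}(b_0)-\chi_{\omega_1}(b_1),\qquad E'=-\inf f .$$

Let $E$ denote the right side of (1). I will show that $E\ge E'$, that $V_n$ decays at least at rate $E$, and that it decays at most at rate $E'$. This proves the formula and also gives $E=E'$.

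The first inequality is quick. Take $\sigma_j=b_j(\omega_j+s\mathbb 1)b_j^\dagger$ with $s>0$. Then $K(\omega_j\|\sigma_j)\le-2\chi_{\omega_j}(b_j)$ and $\Phi(\sigma_0,\sigma_1)\le(1+ds)e^{\Lambda}$. Letting $s\to0$ gives $E\ge-f(b_0,b_1)$.

The other two need a description of macrostates. I use the Schur–Weyl decomposition $(\mathbb C^d)^{\otimes n}=\bigoplus_\nu U_\nu\otimes S_\nu$ [16]. Here $\nu$ runs over partitions of $n$ with at most $d$ rows, $GL(d)$ acts on $U_\nu$ by $\pi_\nu$, and permutations act on $S_\nu$. Write

$$\ell(b)=\ln\max(\|b\|,\|b^{-1}\|)\ge0 .$$

**Lemma.** *Let $0<\varepsilon\le1$ and $b\in B(\omega)$. The range of $P_\varepsilon(\omega)$ involves only partitions with $|\nu/n-p|\le\varepsilon$, and it is invariant under $b^{\otimes n}$. Moreover, with $C$ depending only on $\omega$,*

$$\|b^{\otimes n}P_\varepsilon(\omega)\|\le\exp\big\{n\big[\chi_\omega(b)+C\varepsilon(1+\ell(b))\big]\big\}.\tag{3}$$

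*Proof.* The operator $n^2\sum_a\bar T_a^2$ is the quadratic Casimir, which equals $\sum_k\nu_k(\nu_k+d+1-2k)$ on $U_\nu$. So on vectors of weight $w$ in $U_\nu$, the operator $D_\omega$ takes the value

$$\Big|\frac\nu n-p\Big|^2+\frac2n\,p\cdot(\nu-w)+\frac1{n^2}\sum_k\nu_k(d+1-2k).$$

All three terms are nonnegative, since $p$ and $\nu$ are nonincreasing and $\nu-w$ is a sum of positive roots. This gives the restriction on $\nu$, together with $p\cdot(\nu-w)\le n\varepsilon^2/2$. An upper triangular matrix preserves $\nu$ and only adds positive roots to $w$. That cannot raise the displayed value, which proves invariance.

For (3), take a unit vector $\xi$ in the range and in a single block $\nu$. Put $a=e^{t\omega}$ with $t\ge0$. Then

$$\|\pi_\nu(b)\xi\|\le\|\pi_\nu(ba)\|\,\|\pi_\nu(a^{-1})\xi\|\le\|\pi_\nu(ba)\|\,e^{-tp\cdot\nu+tn\varepsilon^2/2}.$$

The singular value decomposition gives $\|\pi_\nu(M)\|=\prod_k\|{\wedge^k}M\|^{\nu_k-\nu_{k+1}}$, with $\nu_{d+1}=0$. Therefore

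$$\ln\|\pi_\nu(b)\xi\|\le\sum_k(\nu_k-\nu_{k+1})\,y_k+\frac{tn\varepsilon^2}2,\qquad y_k=\ln\|{\wedge^k}(ba)\|-t\sum_{i\le k}p_i .$$

Write $\ell=\ell(b)$. Since $|y_k|\le d\ell$, replacing $\nu$ by $np$ in this sum costs at most $2d^{3/2}n\varepsilon\ell$. Only indices with $p_k>p_{k+1}$ then remain, where $p_{d+1}=0$. Let $g$ be the smallest of these positive gaps.

For such $k$, the operator $e^{-t\sum_{i\le k}p_i}\wedge^k a$ is within $e^{-tg}$ of the projector onto $e_1\wedge\dots\wedge e_k$. This vector is an eigenvector of $\wedge^kb$, with eigenvalue $b_{11}\cdots b_{kk}$ of modulus at least $e^{-d\ell}$. Hence

$$y_k\le\ln|b_{11}\cdots b_{kk}|+e^{2d\ell-tg}.$$

Summing with weights $p_k-p_{k+1}$ gives at most $\chi_\omega(b)+e^{2d\ell-tg}$. The choice $t=(2d\ell+\ln(1/\varepsilon))/g$ proves (3). ∎

*No state decays more slowly.* Let the branches be in $\omega_0$ and $\omega_1$. By facts 1 and 2, averaging both $\rho_j$ over permutations cannot lower $v$. The averaged state $\bar\rho_j$ is still supported in $P_\varepsilon(\omega_j)$, and it is maximally mixed on each $S_\nu$.

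The dimension of $S_\nu$ is at least $e^{nH(\nu/n)}/\mathrm{poly}(n)$, with $H$ the Shannon entropy [16]. So

$$\|\bar\rho_j\|\le e^{n[\operatorname{Tr}\omega_j\ln\omega_j+o(1)]},$$

where $o(1)$ vanishes as $n\to\infty$ and then $\varepsilon\to0$. Fix $\sigma_j=b_jb_j^\dagger$ and apply (3) to $b_j^{-1}$. This bounds the norm of $(b_j^{-1})^{\otimes n}\bar\rho_j(b_j^{-1})^{\dagger\otimes n}$ and yields

$$\bar\rho_j\le e^{n[K(\omega_j\|\sigma_j)+o(1)]}\,\sigma_j^{\otimes n}.$$

Fact 2 now gives

$$\tfrac1n\ln V_n(\varepsilon)\le\ln\Phi(\sigma_0,\sigma_1)+\tfrac12K(\omega_0\|\sigma_0)+\tfrac12K(\omega_1\|\sigma_1)+o(1).$$

Optimizing over $\sigma_0,\sigma_1$ gives decay at rate at least $E$.

*Some state decays this slowly.* We may assume $E'<\infty$. The infimum of $f$ need not be attained, so I add a penalty $L=\ell(b_0)+\ell(b_1)$. For $0<\eta\le1/10$, let $b=(b_0,b_1)$ minimize $f+\eta L$. A minimizer exists because $f$ is continuous and bounded below, and $L$ has compact sublevel sets.

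Comparison with any fixed $b'$ gives $\eta L(b)\le f(b')+E'+\eta L(b')$. Since $f(b')+E'$ can be arbitrarily small,

$$\eta L(b)\to0\quad\text{as }\eta\to0.\tag{4}$$

Next I show that some optimal input in (2) is close to $(\omega_0,\omega_1)$. Replace $b_j$ by $b_je^{tX_j}$, with $X_j$ upper triangular and $t\downarrow0$. Take a maximizing pair $(r_0,r_1)$ for the new tilt, and let $\rho_j^t$ be $e^{tX_j}r_je^{tX_j^\dagger}$ normalized to unit trace. The homogeneity of $F$ shows that $\Lambda$ increases by at most

$$t\sum_j\operatorname{Re}\operatorname{Tr}X_j\rho_j^t+O(t^2).$$

By continuity, every limit point of $(\rho_0^t,\rho_1^t)$ lies in $\mathcal O$. Meanwhile $\chi_{\omega_j}$ increases by $t\operatorname{Re}\operatorname{Tr}X_j\omega_j$, and $L$ by at most $t\sum_j\|X_j\|$. Minimality therefore supplies a pair $\rho'\in\mathcal O$ with

$$\sum_j\operatorname{Re}\operatorname{Tr}X_j(\rho'_j-\omega_j)\ge-\eta\sum_j\|X_j\|.\tag{5}$$

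Let $(\rho_0,\rho_1)$ be the point of $\mathcal O$ nearest to $(\omega_0,\omega_1)$, at Hilbert–Schmidt distance $\Delta$. Choose $X_j$ upper triangular with Hermitian part $\omega_j-\rho_j$. Then $\sum_j\|X_j\|\le2\Delta$. Because $\mathcal O$ is convex, the left side of (5) is at most $-\Delta^2$. Hence $\Delta\le2\eta$.

Now purify $\rho_j$ to $\varphi_j$, set $\varepsilon=10\eta$, and put $\xi_j=P_\varepsilon(\omega_j)\varphi_j^{\otimes n}$. We have

$$\operatorname{Tr}\rho_j^{\otimes n}D_{\omega_j}\le\|\rho_j-\omega_j\|_2^2+d/n\le4\eta^2+d/n .$$

Markov's inequality gives $\|\xi_j-\varphi_j^{\otimes n}\|\le1/4$ for large $n$. So $|\xi_0\rangle\langle\xi_1|$ is within $1/2$ in trace norm of $(|\varphi_0\rangle\langle\varphi_1|)^{\otimes n}$.

The latter input *attains* the diamond norm $e^{n\Lambda}$ of $\mathcal M^{\otimes n}$. The truncation can therefore cost at most half the output, however small that output is:

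$$\big\|(\mathcal M^{\otimes n}\otimes\mathrm{id})(|\xi_0\rangle\langle\xi_1|)\big\|_1\ge\tfrac12e^{n\Lambda}.$$

Finally, choose the branches $\psi_j=b_j^{\otimes n}\xi_j/\|b_j^{\otimes n}\xi_j\|$. The Lemma puts them in the required macrostates and bounds their normalizations, so

$$V_n(\varepsilon)\ge\tfrac12\exp\big\{n\big[f(b)-C\varepsilon(2+L(b))\big]\big\}.\tag{6}$$

Since $f(b)\ge-E'$, equation (4) completes the proof of the formula.

The construction also gives a useful *optimality test*. If $(\omega_0,\omega_1)\in\mathcal O$ for some tilt $b$, then (6) holds with that fixed $b$ and every small $\varepsilon$. Thus $E=-f(b)$.

If $\mathcal N^c(\omega_0)=\mathcal N^c(\omega_1)$, the test applies with $b_0=b_1=\mathbb 1$ and gives $E=0$. In general, taking $\sigma_j=\omega_j+s\mathbb 1$ in (1) and letting $s\to0$ gives $E\ge-\ln\Phi(\omega_0,\omega_1)$. This is positive whenever the environment's two states differ. Theorem 1 is proved. ∎

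**Left or right?**

Often we ask only that two branches disagree about one quantity, such as the position of a card. Let $h$ be a one-particle observable with average $\bar h$, and let $a_0,a_1$ lie between its extreme eigenvalues.

**Theorem 2.** *If branch $j$ is required only to lie in the spectral subspace $|\bar h-a_j|\le\varepsilon$, the optimal exponent, with the same limits as before, is*

$$E_h=\sup_{\lambda_0,\lambda_1\in\mathbb R}\big\{\lambda_0a_0+\lambda_1a_1-\Lambda(e^{\lambda_0h},e^{\lambda_1h})\big\}.$$

*It is positive for all $a_0\ne a_1$ if and only if $h\in\operatorname{span}\{A_k^\dagger A_i\}$.*

This span condition is the one known to forbid Heisenberg scaling in metrology [9].

*Proof.* Fact 3 gives, for every $n$ and all branches,

$$v\le e^{n\Lambda(e^{\lambda_0h},\,e^{\lambda_1h})}\,\|e^{-n\lambda_0\bar h}\psi_0\|\,\|e^{-n\lambda_1\bar h}\psi_1\|.\tag{7}$$

This proves decay at rate at least $E_h$.

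For the converse, repeat the construction above with $b_j=e^{\lambda_jh}$, using $\lambda_ja_j$ for $\chi$ and $|\lambda_j|$ for $\ell$. Invariance of the subspace and (3) are now immediate. Apply the nearest-point argument to the convex image of $\mathcal O$ under $\rho\mapsto(\operatorname{Tr}\rho_0h,\operatorname{Tr}\rho_1h)$. It yields an optimal pair with $|\operatorname{Tr}\rho_jh-a_j|\le2\eta$. Chebyshev's inequality controls the truncation, and (6) follows as before.

If $E_h=0$, the tilt $\lambda_0=\lambda_1=0$ is optimal. The same argument with $\eta=0$ then gives states with means $a_0,a_1$ and equal environment outputs. Conversely, such states give $E_h=0$ by the optimality test.

Equal outputs force equal means when $h$ is in the span. Otherwise, let $Y$ be the component of $h$ orthogonal to the span. It is Hermitian and traceless. For small $s>0$, the states $\mathbb 1/d\pm sY$ have equal outputs and different means. ∎

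**Can error correction help?**

So far the experimenter has acted only before and after the noise. Now let the noise come in $m$ rounds. Between rounds she may apply any channel whose Kraus operators are diagonal in the branch label, with unlimited noiseless memory. I require only that each branch be back in its macrostate when a round begins, so that the noise acts on a macroscopic superposition.

*Her best final visibility is exactly $V_n(\varepsilon)^m$.*

To see this, follow the block $X$ of the state that is off-diagonal in the label. Her operations cannot increase $\|X\|_1$. At the start of a round, positivity of the state gives $X=P_\varepsilon(\omega_0)XP_\varepsilon(\omega_1)$. The singular value decomposition then shows that the noise multiplies $\|X\|_1$ by at most $V_n(\varepsilon)$.

She attains this factor as follows. After each round she applies a label-controlled unitary that makes $X$ positive. She then discards everything except the label and prepares the optimal branches again.

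For continuous noise, the rate has a closed form. Let $\mathcal L$ be a Lindblad generator with jump operators $J_k$. For each macrostate, define a mean vector $x_j$ and a covariance matrix $G_j$ by

$$x_{j,k}=\operatorname{Tr}\omega_jJ_k,\qquad (G_j)_{kl}=\operatorname{Tr}(J_k\omega_jJ_l^\dagger)-x_{j,k}\,\overline{x_{j,l}} .$$

**Theorem 3.** *Let $E_\tau$ be the exponent (1) for $\mathcal N=e^{\tau\mathcal L}$. Then*

$$\lim_{\tau\to0}\frac{E_\tau}{\tau}=\gamma:=\tfrac12|x_0-x_1|^2+\tfrac12\operatorname{Tr}(G_0+G_1)-F(G_0,G_1).$$

*Thus, taking $n\to\infty$, then $\varepsilon\to0$, then the correction interval $\tau\to0$, the optimal exponent over a time $T$ is $\gamma T$ per particle.*

*Proof.* Expression (1) is unchanged by rescaling either $\sigma_j$, so take unit trace. Purify $\sigma_j$ to $\varphi_j$, and put

$$X=|\varphi_0\rangle\langle\varphi_1|,\qquad Y=(\mathcal L\otimes\mathrm{id})(X),\qquad Q_j=\mathbb 1-|\varphi_j\rangle\langle\varphi_j|.$$

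Fact 1 and the directional derivative of the trace norm at a rank-one matrix give

$$\Phi(\sigma_0,\sigma_1)=1+\tau\big(\operatorname{Re}\langle\varphi_0|Y|\varphi_1\rangle+\|Q_0YQ_1\|_1\big)+o(\tau).$$

The remainder is uniform in $\varphi_0,\varphi_1$ by Dini's theorem, because difference quotients of a norm are monotone and the limit is continuous.

Compute $x_j$ and $G_j$ from $\sigma_j$. The first term in the bracket is $-\frac12|x_0-x_1|^2-\frac12\operatorname{Tr}(G_0+G_1)$. Also

$$Q_0YQ_1=\sum_kQ_0J_k|\varphi_0\rangle\langle\varphi_1|J_k^\dagger Q_1,$$

whose trace norm is $F(G_0,G_1)$ by fact 1. Hence $-\ln\Phi=\tau\gamma(\sigma_0,\sigma_1)+o(\tau)$ uniformly, with $\gamma$ continuous. The bound $E_\tau\ge-\ln\Phi(\omega_0,\omega_1)$ now gives $\liminf E_\tau/\tau\ge\gamma$.

For the reverse inequality, write $\sigma=bb^\dagger$ and $s=\sum_k|b_{kk}|^2\le1$. Then $K(\omega\|\sigma)$ is the classical relative entropy of $p$ with respect to $(|b_{kk}|^2/s)_k$, plus $-\ln s$. Both terms are nonnegative, and they tend to zero together only if $\sigma\to\omega$.

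The first term of (1) is $O(\tau)$. So for small $\tau$, the expression in (1) is negative outside any fixed neighborhood of $(\omega_0,\omega_1)$. Inside, it is at most $\tau\gamma(\sigma_0,\sigma_1)+o(\tau)$. Shrinking the neighborhood finishes the proof. ∎

**The best possible card**

Let each atom of a card be either left or right, with $h=\operatorname{diag}(1,-1)$. Each atom scatters a probe whose two final states have overlap $c\in(0,1)$. Consider the worlds

$$\omega_0=\tfrac12(\mathbb 1+\delta h),\qquad\omega_1=\tfrac12(\mathbb 1-\delta h),\qquad0<\delta\le1 .$$

The obvious way to superpose these two distributions is to displace $\delta n$ particular atoms, which leaves visibility $c^{\delta n}$.

To find the optimum, take $b_0=e^{\mu h/2}$ and $b_1=e^{-\mu h/2}$. The objective in (2) depends only on diagonals. By concavity and left–right symmetry, it suffices to use $\rho_{0,1}=\frac12(\mathbb 1\pm zh)$. For $2\times2$ matrices, $F(A,B)^2=\operatorname{Tr}AB+2\sqrt{\det A\det B}$, so

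$$e^{2\Lambda}=\max_{|z|\le1}\big[(1-c^2)(1-z^2)+c^2(\cosh\mu+z\sinh\mu)^2\big].$$

When $c\cosh\mu<1$, this quadratic is concave. Its peak value is $(1-c^2)/(1-c^2\cosh^2\mu)$, reached at

$$z=\frac{c^2\cosh\mu\sinh\mu}{1-c^2\cosh^2\mu}.$$

Choose $\mu>0$ so that $z=\delta$. The optimality test then applies to both Theorem 1 and Theorem 2. The same condition $z=\delta$ locates the maximum of the concave function below, so

$$E=E_h=\max_{c\cosh\mu<1}\Big\{\mu\delta+\tfrac12\ln\frac{1-c^2\cosh^2\mu}{1-c^2}\Big\}.\tag{8}$$

At $\delta=1$ this equals $-\ln c$, as expected. For small $\delta$ it is $\delta^2(1-c^2)/2c^2$ to leading order, so the best card has an exponent quadratic in $\delta$. The simpler bound $-\ln\Phi(\omega_0,\omega_1)$ is too small by a factor $c^2$ in this regime, which shows that the optimization in (1) is needed.

For this example there is also a bound without limits. If $\bar h\ge\delta$ in one branch and $\bar h\le-\delta$ in the other, then (7) gives $v\le e^{-nE}$ for every $n$. Let the scattering be continuous, with $c=e^{-\Gamma\tau}$. Expanding (8) gives $E=\delta^2\Gamma\tau+O(\tau^2)$.

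Scattering preserves the constraints on $\bar h$, so any interval between corrections can be divided into arbitrarily short rounds. Therefore

$$v\le e^{-\delta^2\Gamma nT}\tag{9}$$

*for every $n$, every state and every correction scheme of the kind above that maintains these constraints.* By Theorem 2 and the $m$-round result, the coefficient $\delta^2\Gamma$ cannot be increased. It agrees with Theorem 3 for $J=\sqrt{\Gamma/2}\,h$.

Tegmark mentions attempts to superpose $10^{17}$ atoms [2]. In this noise model, keeping their visibility above $1/e$ requires $\delta^2\Gamma T\le10^{-17}$, even with a perfect quantum computer on hand.

**The view from outside**

Nothing here is special to two worlds. For a superposition of $M$ branches, the triangle inequality puts the noisy state within trace distance $\frac12(M-1)\max v$ of the corresponding mixture. Branches that are only approximately in their macrostates are covered too, since $v$ then exceeds $V_n(\varepsilon)$ by at most the sum of the norms of the two parts lying outside.

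The results do have limits. They assume independent noise on finite-dimensional particles, although a "particle" may be any fixed block of atoms. The optimal states use a noiseless memory, and I do not claim that they are easy to prepare. I have also used the Born rule to interpret $v$, and have not derived it.

Within this setting, the two claims in the case for Everett fit together quantitatively. In $N$ independent runs, the predictions of collapse and no collapse differ by at most $Nv/2$. A test between two macroscopic worlds therefore needs at least $e^{n(E-o(1))}$ runs, and suitably designed states reach visibility $e^{-n(E+o(1))}$. Whenever $E>0$, decoherence imitates collapse against every such experiment, and (1) gives the exact exponential accuracy of the imitation.
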